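# Basic Divergent Integrals in Any Order of Integration and a Closed Formula for Renormalization Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the loop momenta of any Euclidean Feynman graph with massive lines can be integrated one at a time, in any order, using only the one-loop rule that separates basic divergent integrals. The resulting divergences are local, overlapping ones included. At $n$ loops they are polynomials of weight at most $n$ in the $I_{log}^{(j)}(\lambda^2)$, and we determine every coefficient from the renormalization group functions. After an average over the orders of integration, these relations become one equation, linear in the basic divergent integrals. Tensor integrals are reduced by angular averaging. We show that locality is lost if surface terms are instead dropped at each step.

## I. Introduction

Implicit regularization (IR) treats Feynman integrals in the physical dimension and leaves their ultraviolet divergences unevaluated. They are written in terms of basic divergent integrals (BDIs) in a single loop momentum,

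$$
I_{log}^{(j)}(\lambda^2)=\int^\Lambda\frac{d^4k}{(2\pi)^4}\,\frac{1}{(k^2-\lambda^2)^2}\,\ln^{j-1}\left(-\frac{k^2-\lambda^2}{\lambda^2}\right),\tag{1}
$$

where $\lambda$ is the renormalization group (RG) scale and $\Lambda$ stands for an unspecified regulator. Brito et al. [1] argued that the first $n$ of these integrals account for the divergences of a massless $n$-loop amplitude. They read the RG functions from the coefficients of the BDIs, and they related some of these coefficients by requiring the RG functions to be finite.

Two questions remain. The first concerns the reduction itself. The induction in [1] supposes that the last integrand consists of logarithms of $k^2$ times powers of the momenta. This fails when a divergent subgraph contains the last line (see the Appendix), and in graphs such as the sunset every line lies in a divergent subgraph. Cherchiglia, Sampaio and Nemes [2] dealt with this by classifying the ultraviolet regions of the integrand and adapting the order of integration to each. Their algorithm allows masses and displays the subtractions of the Bogoliubov–Parasiuk–Hepp–Zimmermann (BPHZ) method. It is formulated for any loop order and has been worked out at two loops [2–5], but we know of no proof for all graphs.

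The second question concerns the coefficients. In dimensional regularization, 't Hooft's equations fix the higher poles [7]. Closed solutions are known for poles [8, 9] and for logarithms of a cutoff [10]. These results follow from the finiteness of the RG functions. That condition is insufficient in IR, where the BDIs are kept independent. At two loops it already gives only one relation for two coefficients.

We answer both questions. In Section II we prove that the reduction to BDIs works for every graph and every order of integration, with no prior identification of subdivergences. In Section III we compute all the coefficients from the RG functions, including those that finiteness leaves free. The Yukawa model of [1] serves as an illustration, through three loops.

Several ideas come from earlier work. Removing one regulator per line in succession, and averaging over the orders, is Speer's method in analytic renormalization [11]. Theorem 1 is a counterpart of his construction in which nothing is continued analytically and the BDIs are retained. Manchon and Paycha studied iterated cut-off integrals [12], and Kreimer attached separate scales to the nested parts of a graph [13]. Our lemma rests on Zimmermann's comparison of two subtraction schemes [15]. The logarithmic derivative with respect to a grading is taken from [8, 9].

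Our rule acts on functions of a four-component momentum, so it reduces tensor integrals by their angular average. Constrained IR instead sets surface terms to zero, and must then distinguish contracted from uncontracted indices [6]. The Appendix shows that Theorem 1 is false for that rule. We make no claim about Ward identities or infrared divergences.

## II. Ultraviolet Structure in an Arbitrary Order of Integration

In this section we show that the divergences of any graph are local and polynomial in the BDIs. We work in Euclidean space with $\int_k=\int d^4k/\pi^2$, and all graphs are connected. Each line $f$ has a propagator $\Delta_f(k)$, which is a polynomial divided by $k^2+m_f^2$ with $m_f>0$. Massless lines receive a fictitious mass. Each vertex carries a polynomial in the momenta entering it. Spinor and internal indices are treated by components, so $\gamma_5$ is an ordinary matrix. The superficial degree of divergence is $\delta(\Gamma)$.

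We begin with the one-loop rule. Let $g(s)$ be $s$ times the average of $G(k)$ over the sphere $k^2=s$, so that $\int_kG=\int_0^\infty g\,ds$ for integrable $G$. Suppose that

$$
g(s)=\sum_{r>0}s^{r-1}P_r(\ln s)+\sum_{j\ge1}c_j\rho_j(s)+g_{\rm fin}(s),\qquad
\rho_j(s)=\frac{s\,\ln^{j-1}(1+s/\lambda^2)}{(j-1)!\,(s+\lambda^2)^2},\tag{2}
$$

with finite sums, polynomials $P_r$ and integrable $g_{\rm fin}$. This decomposition is unique. We discard the pure powers, as is done with quadratic divergences in [1], and define

$$
\int_k^\Lambda G=\int_0^\infty g_{\rm fin}\,ds+\sum_jc_jI_j,\qquad I_j=\frac{16\pi^2}{i\,(j-1)!}\,I_{log}^{(j)}(\lambda^2).\tag{3}
$$

The $I_j$ stand for $\int\rho_j\,ds$ and are kept as independent symbols.

A convenient basis is $y_1=I_1$, $y_j=I_j-I_{j-1}$. We give $y_j$ weight $j$ and write $Y(u)=1+\sum_jy_ju^j$. With a cutoff $s<\Lambda^2$ one finds $I_j=\ln^j(\Lambda^2/\lambda^2)/j!-1+o(1)$, that is, $Y(u)=(1-u)(\Lambda^2/\lambda^2)^u$. Hence

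$$
Y(u;\lambda)=(\mu^2/\lambda^2)^u\,Y(u;\mu).\tag{4}
$$

Each coefficient of (4) evaluates a convergent combination of BDIs, so this scale relation does not depend on the cutoff. Minimal subtraction at the scale $\lambda$ sets $y=0$. Minimal subtraction at the scale $\mu$ is therefore the substitution $y_j=t^j/j!$, with $t=\ln(\mu^2/\lambda^2)$.

Now order the lines of $\Gamma$ arbitrarily and call the last one $\ell$. The amplitude $A$ of a single vertex is its polynomial. If $\ell$ is a bridge, $A(\Gamma)$ is $\Delta_\ell$ times the amplitudes of the two sides. Otherwise

$$
A(\Gamma)=\int_k^\Lambda\Delta_\ell(k)\,A(\Gamma\setminus\ell),\tag{5}
$$

where $\Gamma\setminus\ell$ has two extra legs with momenta $\pm k$. Any set of independent line momenta, integrated in any order, is obtained by listing the remaining lines first. Subgraphs and quotients inherit the order.

By linearity, $A$ factorizes across every bridge. Subdividing a line therefore leaves the procedure unchanged: its momentum is integrated at the position of the later half, and the earlier half only supplies a factor. We give each line $f$ its own copy $y^{(f)}$ of the symbols, to be identified at the end, and write $A_\lambda$ for $A$ at $y=0$.

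A *local map* $z$ assigns to each one-particle irreducible (1PI) graph $\gamma$ with at least one line a polynomial $z(\gamma)$ in its external momenta. This polynomial has degree at most $\delta(\gamma)$, vanishes if $\delta(\gamma)<0$, and is linear in each numerator of $\gamma$. Subgraphs are specified by their lines. Let $S$ run over the sets of vertex-disjoint 1PI subgraphs, the empty set included. Let $\Gamma/_zS$ be the graph in which each $\gamma\in S$ is shrunk to a vertex with polynomial $z(\gamma)$. Adding the counterterms $z$ to an amplitude $F$ gives

$$
(z*F)(\Gamma)=\sum_SF(\Gamma/_zS).\tag{6}
$$

Local maps form a group [8], with $z_1*(z_2*F)=(z_1*z_2)*F$ and

$$
(z_1*z_2)(\Gamma)=z_1(\Gamma)+\sum_{S\ne\{\Gamma\}}z_2(\Gamma/_{z_1}S).\tag{7}
$$

The term $S=\{\Gamma\}$ in (6) is $z(\Gamma)$ itself. By induction on the number of lines, $F$ and $z*F$ therefore determine $z$. We refer to this as *uniqueness*.

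**Theorem 1.** *For every ordered graph the recursion (5) is well defined, and $A_\lambda$ differs from the BPHZ amplitude by finite local counterterms. There is a unique local map $K$, polynomial in the $y_j$, such that*

$$
A=K*A_\lambda .\tag{8}
$$

*If the numerators are homogeneous, the coefficients of $K(\Gamma)$ are homogeneous polynomials of degree $\delta(\Gamma)$ in the momenta and masses, independent of $\lambda$.*

Thus $K(\Gamma)$ is the overall divergence of $\Gamma$, and $K^{-1}$ gives the counterterms. The proof uses three known results.

**(i)** Let $\varphi_\epsilon$ be the amplitude with a factor $e^{-\epsilon_fk_f^2}$ on each line. Let $C_\epsilon$ be Bogoliubov's counterterms for Taylor subtraction at zero momenta, extended linearly from homogeneous numerators, and put $R_\epsilon=C_\epsilon*\varphi_\epsilon$. The subtracted Schwinger-parameter integrand is absolutely integrable [14]. Hence $R_\epsilon$ is polynomially bounded in the momenta, uniformly for small $\epsilon_f$, and it converges however the $\epsilon_f$ tend to zero. The limit is the BPHZ amplitude $R$.

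**(ii)** $R$ is smooth in the external momenta and equals an absolutely convergent integral of a rational function of the loop momenta [15].

**(iii)** Call a function constructible if it lies in the algebra generated by globally subanalytic functions and the logarithms of the positive ones. Rational functions are constructible. An integral of a constructible function that converges for all values of its parameters is constructible in them [16, Theorem 1.3]. For large $s$, a constructible function of one variable is a polynomial in $\ln s$ whose coefficients are convergent Puiseux series in $1/s$.

**Lemma.** *If $\ell$ is not a bridge, the function $G=\Delta_\ell R(\Gamma\setminus\ell)$ has the form (2), and*

$$
\int_k^\Lambda\Delta_\ell(k)\,R(\Gamma\setminus\ell)=R(\Gamma)+\sum_{\gamma\ni\ell}R(\Gamma/_\eta\gamma).\tag{9}
$$

*Here $\eta$ is a local map, affine in the $y_j$, and $\eta(\gamma)$ depends only on $\gamma$ and $\ell$.*

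*Proof.* By (ii) and (iii), $G$ is constructible, and so is its angular average. This gives (2).

Let $C'$ equal $C_\epsilon$ on subgraphs that do not contain $\ell$, and let it vanish on the others. Then $(C'*\varphi_\epsilon)(\Gamma)$ is the regulated integral over $k$ of $\Delta_\ell R_\epsilon(\Gamma\setminus\ell)$. On the other hand,

$$
C'*\varphi_\epsilon=z*R_\epsilon,\qquad z=C'*C_\epsilon^{-1},
$$

and $z$ vanishes on subgraphs without $\ell$. Keep $\epsilon_\ell=\epsilon$ and send the other regulators to zero. By (i) and dominated convergence,

$$
\int_ke^{-\epsilon k^2}G=R_\epsilon(\Gamma)+\sum_{\gamma\ni\ell}R(\Gamma/_z\gamma).\tag{10}
$$

To see that $z$ has a limit, take $\Gamma$ to be 1PI and solve for the term $\gamma=\Gamma$, which is $z(\Gamma)$. The coefficients of this polynomial are fixed linear combinations of its values at finitely many momenta. They converge by induction on the number of lines.

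As $\epsilon\to0$, equation (2) gives

$$
\int_ke^{-\epsilon k^2}G=\sum_{r>0}\epsilon^{-r}\tilde P_r(\ln\epsilon)+\int_0^\infty g_{\rm fin}\,ds+\sum_jc_j\,q_j(\ln\epsilon)+o(1).\tag{11}
$$

The $\tilde P_r$ are polynomials, and $q_j$ is a polynomial of degree exactly $j$ that does not depend on $G$. Expansions of this type are unique.

In (10) we have $R_\epsilon(\Gamma)=R(\Gamma)+o(1)$, and the graphs $\Gamma/\gamma$ do not contain the regulated line. The same induction therefore shows that the coefficients of $z(\gamma)$ have expansions of this type. Keep the terms that are polynomial in $\ln\epsilon$, expand them in the basis $1,q_1,q_2,\dots$, and replace $q_j$ by $I_j$. This turns $z$ into $\eta$ and (10) into (9). ∎

*Proof of Theorem 1.* We show by induction on the number of lines that $A=\zeta*R$ for a local map $\zeta$. If the last line is a bridge, both sides factorize. Otherwise let $\zeta^<$ equal $\zeta$ on subgraphs without $\ell$ and vanish on the others. Insert the induction hypothesis for $\Gamma\setminus\ell$ in (5) and apply the Lemma to each term. The integral is then well defined, and

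$$
A(\Gamma)=(\zeta^<*\eta*R)(\Gamma).
$$

The map $\zeta^<*\eta$ agrees with $\zeta$ on subgraphs without $\ell$. In a subgraph that contains $\ell$, this line is again the last one, so the value of $\zeta^<*\eta$ depends only on that ordered subgraph. We take it as the definition of $\zeta$, which closes the induction. Now $A_\lambda=\zeta(0)*R$, and (8) holds with $K=\zeta(y)*\zeta(0)^{-1}$.

The factors in each term of (7) involve disjoint sets of lines, so $K$ is affine in each $y^{(f)}$. Nothing is lost by substituting $y_j^{(f)}=t_f^j/j!$. The amplitude $A$ then becomes the amplitude $A_\mu$ in which line $f$ is minimally subtracted at the scale $\mu_f=\lambda e^{t_f/2}$. It is a polynomial in the $\ln\mu_f$. By uniqueness, $K$ is a polynomial in the $\ln\mu_f$ and $\ln\lambda$.

The amplitudes are linear in the propagator of each line, and by uniqueness so is $K$. Fix $M>0$ and an integer $\nu>\delta(\Gamma)/2$, and use on every line

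$$
\frac1{k^2+m^2}=\sum_{i=0}^{\nu-1}\frac{(M^2-m^2)^i}{(k^2+M^2)^{i+1}}+\frac{(M^2-m^2)^\nu}{(k^2+M^2)^\nu(k^2+m^2)},\tag{12}
$$

reading each term as a subdivided line. A graph that contains a remainder has $\delta<0$ and does not contribute to $K(\Gamma)$. Hence $K(\Gamma)$ is polynomial in the masses.

Finally, $K(\Gamma)$ is homogeneous of degree $\delta(\Gamma)$ in the momenta, the masses and the scales together. The scales enter only through polynomials in their logarithms, so they carry none of this degree and occur only through the $t_f$. ∎

As an example, take the graph formed by two lines and a chain of $j-1$ bubbles, with one of the two lines last. At large $k$ each bubble equals $y_1+2-\ln(k^2/\lambda^2)$. The part of $A$ of weight $j$ is therefore

$$
\sum_{i=0}^{j-1}\binom{j-1}{i}(-1)^i\,i!\;y_1^{\,j-1-i}\,y_{i+1},\tag{13}
$$

which contains $y_j$. Amplitudes multiply when such graphs are joined at a vertex. The $n$-loop graphs obtained in this way span all monomials of weight $n$. In particular, mixed products such as $I_{log}I_{log}^{(2)}$ occur from three loops on. They are missing from the general form proposed for the renormalization constants in [1].

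## III. Renormalization Group Functions and Renormalization Constants

We now express $K$ through the RG functions. Let $\beta(\Gamma)$ be the coefficient of $y_1$ in $K(\Gamma)$ when all copies of the symbols are identified. Putting $y_j=t^j/j!$ in (8) and differentiating at $t=0$ gives

$$
\lambda^2\frac{\partial A_\lambda(\Gamma)}{\partial\lambda^2}=\sum_\gamma A_\lambda(\Gamma/_\beta\gamma).\tag{14}
$$

Thus $\beta(\Gamma)$ is the contribution of $\Gamma$ to the RG functions. In the basis (1) it is the combination of linear coefficients found in [1].

**Theorem 2.** *For a 1PI graph with last line $\ell$, define $w_1=\beta$ and*

$$
w_{j+1}(\Gamma)=\sum_{\ell\in\gamma\subsetneq\Gamma}\beta(\Gamma/_{w_j}\gamma)-\sum_{\gamma\not\ni\ell}w_j(\Gamma/_\beta\gamma).\tag{15}
$$

*Then*

$$
K(\Gamma)=\sum_{S\not\ni\ell}\ \sum_{j\ge1}y_j\,w_j(\Gamma/_KS),\tag{16}
$$

*where no member of $S$ contains $\ell$. Hence $\beta$ determines every coefficient of $K$, and at $n$ loops $K$ has weight at most $n$.*

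*Proof.* Define $K^<$ in the same way as $\zeta^<$. Let $W$ be $K$ with $y^{(f)}=0$ for all $f\ne\ell$. It vanishes on subgraphs without $\ell$ and is linear in $y^{(\ell)}$, so $W=\sum_jy_j^{(\ell)}w_j$ for some $w_j$.

Insert (8) for $\Gamma\setminus\ell$ in (5). In each term only the last integration produces new BDIs, so $A=K^<*W*A_\lambda$. Uniqueness gives $K=K^<*W$, which is (16).

To find the $w_j$, write $K=K(t)$ with $t=(t_f)$, and let $\mathbf 1=(1,\dots,1)$. By Theorem 1, $K$ depends on the scales only through $t$. Changing the scale in two steps therefore gives

$$
K(t+\tau\mathbf 1)=K(t)*K(\tau\mathbf 1).\tag{17}
$$

The derivative at $\tau=0$ is

$$
\sum_f\frac{\partial K(\Gamma)}{\partial t_f}=\sum_{S\ne\{\Gamma\}}\beta(\Gamma/_KS).
$$

Set $t_f=0$ for $f\ne\ell$ and use (16) on the left. We obtain

$$
\frac{\partial W(\Gamma)}{\partial t_\ell}+\sum_{\gamma\not\ni\ell}W(\Gamma/_\beta\gamma)=\beta(\Gamma)+\sum_{\ell\in\gamma\subsetneq\Gamma}\beta(\Gamma/_W\gamma).
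$$

Since $W=\sum_jw_jt_\ell^j/j!$, comparing powers of $t_\ell$ gives $w_1=\beta$ and (15).

The loop numbers of $\gamma$ and $\Gamma/\gamma$ are positive and add up to that of $\Gamma$. So $w_j$ vanishes below $j$ loops, and the bound on the weight follows from (16). ∎

At two loops the theorem reads

$$
K(\Gamma)=y_1\beta(\Gamma)+y_2\sum_{\ell\in\gamma\subsetneq\Gamma}\beta(\Gamma/_\beta\gamma)+(y_1^2-y_2)\sum_{\gamma\not\ni\ell}\beta(\Gamma/_\beta\gamma).\tag{18}
$$

In the counterterm $K^{-1}$ the first term changes sign and the factors $y_2$ and $y_1^2-y_2$ are exchanged.

Equation (17) also shows how much of this the finiteness of the RG functions can detect. Define

$$
Y^\circ(u)=e^{-y_1u}\,Y(u)=1+(y_2-\tfrac12y_1^2)u^2+\cdots .
$$

The shift $t\to t+\tau\mathbf 1$ multiplies $Y$ by $e^{\tau u}$, and $K(\tau\mathbf 1)$ is the one-parameter group $\exp(\tau\beta)$. Hence

$$
K(Y)=K(Y^\circ)*\exp(y_1\beta).\tag{19}
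$$

By (4), $Y^\circ$ does not depend on $\lambda$. It is also finite for any smooth cutoff function of $k^2/\Lambda^2$, since $Y$ is then $(\Lambda^2/\lambda^2)^u$ times a fixed series. The divergence is thus carried by $I_{log}(\lambda^2)$ alone. The higher BDIs only redefine the bare parameters by finite amounts.

Finiteness of the RG functions places no restriction on the first factor in (19). It fixes $p(w-1)$ combinations of the $p(w)$ coefficients of weight $w$, where $p$ counts partitions. Theorem 2 fixes all of them.

To obtain counterterms that can be placed in a Lagrangian, we remove the dependence on the order. Rank the fields, list lines of lower rank first, and average over the orders of lines of equal rank. All fields may be given the same rank. The orders induced on the members of $S$ and on $\Gamma/S$ are independent and again uniform. Hence (8), (14) and (19) hold for the averages, which we denote by the same letters.

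Let $N$ multiply the value on a graph by its number of lines of top rank. For local maps put

$$
\operatorname{ad}_uv\,(\Gamma)=\sum_{\gamma\subsetneq\Gamma}\big[v(\Gamma/_u\gamma)-u(\Gamma/_v\gamma)\big].
$$

**Theorem 3.** *In the averaged scheme,*

$$
NK(\Gamma)=\sum_{S\ne\{\Gamma\}}\Omega(\Gamma/_KS),\qquad
\Omega=\sum_{j\ge1}y_j\,(-\operatorname{ad}_\beta)^{j-1}N\beta .\tag{20}
$$

*In a renormalizable model, use as coordinates the coefficients of all terms of the Lagrangian. Let $a$ and $a_0$ be the renormalized and bare coefficients of the free action of the top-rank fields. Let $B$ be the vector field $\lambda^2d/d\lambda^2$ on the renormalized coefficients. Then*

$$
\boxed{\ \frac{\partial}{\partial a_0}=\frac{\partial}{\partial a}+\sum_{j\ge1}y_j\,(\operatorname{ad}_B)^j\,\frac{\partial}{\partial a}\ }\tag{21}
$$

*where $\operatorname{ad}_B$ is the Lie bracket with $B$. The other bare coefficients are held fixed on the left, and the other renormalized ones on the right.*

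Equation (20) determines $K$ recursively. On graphs with no line of top rank, one applies it to the next rank. Equation (21) is the counterpart in IR of 't Hooft's pole equations, and it is linear in the BDIs at every loop order.

*Proof.* The last line lies in a given subgraph or quotient with probability equal to its share of the top-rank lines. This event is independent of the induced orders. Averaging (15) therefore gives $Nw_{j+1}=-\operatorname{ad}_\beta(Nw_j)$, and averaging (16) then gives (20).

Now sum over graphs, with vertex coefficients $g^I$ that include $a-1$. The map $K$ becomes the change from bare to renormalized coefficients. A local map inserted once becomes a vector field, $\operatorname{ad}$ becomes the Lie bracket, and (14) gives $B=-\beta$. If vertex $I$ has $2n_I$ legs of top rank, counting lines gives $Nu=[\mathcal N,u]$ with $\mathcal N=\sum_In_Ig^I\partial_I$. Equation (20) then states that the bare version of this vector field is

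$$
\mathcal N_0=\mathcal N+\Omega=Y(\operatorname{ad}_B)\,\mathcal N .\tag{22}
$$

Next insert the inverse propagator in a line $f$. The integrand is unchanged, and $f$ takes the later of the positions of its two halves. Summed over the top-rank lines, this gives a distribution of orders that is invariant under their permutations, hence uniform. The insertion therefore multiplies the averaged amplitude by $N$.

This is the covariance of both bare and renormalized amplitudes under the field rescaling generated by $\mathcal N+\partial_a$. By uniqueness, $\mathcal N+\partial_a$ equals its bare version and commutes with $B$. Thus $\mathcal N_0+\partial_{a_0}=Y(\operatorname{ad}_B)(\mathcal N+\partial_a)$. Subtracting (22) gives (21). ∎

The rescaling argument applies to every rank. When each field has its own rank and the fields do not mix, the kinetic components of $B$ are minus the usual anomalous dimensions.

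We illustrate with the Yukawa model. With $h=e^2/(4\pi)^2$, the one-loop results of [1] are

$$
\gamma_\phi=2h,\qquad\gamma_\psi=h/2,\qquad\lambda^2\,dh/d\lambda^2=5h^2 .
$$

They determine the terms of weight $n$ at $n$ loops.

Consider first the two-loop scalar self-energy in a fixed order. The products $\beta(\Gamma/_\beta\gamma)$ add up to $-2h^2$ for the fermion self-energy insertions. They equal $-2h^2$ for each of the two vertex subgraphs of the overlapping graph. Take as last line a fermion line outside the self-energy insertion. In the overlapping graph it lies in exactly one vertex subgraph. Equation (18) then gives

$$
Z_\phi\supset-2h^2y_2-2h^2y_1^2 .\tag{23}
$$

These are the coefficients of $I_{log}^{(2)}$ and $[I_{log}]^2$ obtained by direct calculation in [1]. Here each follows separately from one-loop data.

For the averaged scheme, rank the scalar above the fermion. Put $\kappa=ah$, which depends only on the Yukawa and fermion kinetic coefficients. At one loop $B=-2\kappa\,\partial_a+(3\kappa^2/a)\,\partial_\kappa$, so

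$$
\begin{aligned}
\operatorname{ad}_B\partial_a&=3h^2\partial_\kappa,\\
(\operatorname{ad}_B)^2\partial_a&=6h^2\partial_a+12h^3\partial_\kappa,\\
(\operatorname{ad}_B)^3\partial_a&=84h^3\partial_a+126h^4\partial_\kappa .
\end{aligned}
$$

Applied to $a_0=aZ_\phi(h)$, equation (21) becomes

$$
(1+6y_2h^2+84y_3h^3+\cdots)(Z_\phi-hZ_\phi')+(3y_1h^2+12y_2h^3+\cdots)Z_\phi'=1 .
$$

The only graph without scalar lines is the fermion loop, which gives $-2y_1h$. The terms of highest weight are then

$$
Z_\phi=1-2y_1h+6(y_2-y_1^2)h^2+6(7y_3+y_1y_2-3y_1^3)h^3+\cdots .\tag{24}
$$

The three-loop term contains a mixed product. For $y_j=t^j/j!$, both (23) and (24) agree with the leading-logarithm result $(1-5ht)^{2/5}$.

In summary, the one-loop rule (3), applied in any order, renormalizes every graph by local, mass-independent counterterms. At $n$ loops these are polynomials of weight at most $n$ in the BDIs, and the RG functions fix all their coefficients. In the averaged scheme the relations between different loop orders are contained in (21).

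## Appendix

We first evaluate the two-loop vertex graph of $\phi^4$ theory,

$$
\int_k\int_q\frac1{k^2(k+p)^2q^2(k+q)^2},
$$

in both orders. It is infrared finite, so we omit the fictitious masses. Put $x=\ln(p^2/\lambda^2)$. The angular average of $1/(k+q)^2$ is $1/\max(k^2,q^2)$, and the rule (3) gives

$$
\int_{\lambda^2}^\Lambda\frac{ds}{s}=1+y_1,\qquad\int_{\lambda^2}^\Lambda\frac{ds}{s}\ln\frac s{\lambda^2}=1+y_1+y_2 .
$$

Integrating $q$ first produces the bubble $y_1+2-\ln(k^2/\lambda^2)$, and then

$$
A=(y_1+y_1^2-y_2)+y_1(2-x)+(\tfrac12x^2-3x+4).\tag{A1}
$$

If $k$ is integrated first, the inner integral converges. Its average over the direction of $q$ is

$$
\frac{2+|\ln(q^2/p^2)|}{\max(q^2,p^2)} .
$$

At large $q$ the coefficient of $1/q^2$ contains $\ln p^2$, contrary to the induction hypothesis of [1]. Nevertheless,

$$
A=(y_1+y_2)+y_1(2-x)+(\tfrac12x^2-3x+6).\tag{A2}
$$

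In both results the first bracket is (18) with $\beta(\Gamma)=1$, and the second term is the subdivergence times the renormalized bubble. The finite parts differ by a constant. With the two-loop anomalous dimension $1/12$, either order gives the known beta-function coefficient $-6\beta(\Gamma)+4/12=-17/3$.

We finally show that surface terms cannot be dropped in an arbitrary order of integration. Consider

$$
\int_k\int_q\frac{(k\cdot v)^2}{(k^2+m^2)[(k+q)^2+m^2](q^2+m_1^2)[(q+p)^2+m_2^2]},
$$

with $v$ a fixed vector, $m_1\ne m_2$ and $k$ last. The $q$ integral converges. Its expansion at large $k$ has one part that is polynomial in $p$, and another obtained by expanding the second propagator in $q$ [17]. The latter contains

$$
\frac{4(k\cdot v)^2k_\mu k_\nu}{k^8}\,B_{\mu\nu},\qquad B_{\mu\nu}=B_{00}\delta_{\mu\nu}+B_{11}p_\mu p_\nu ,\tag{A3}
$$

where $B_{\mu\nu}$ is the subtracted bubble of the last two lines with numerator $q_\mu q_\nu$. In the other terms, a change of rule for $k$ only adds constant multiples of the bubbles with numerators $1$ and $q^2$. Such changes are local.

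Relative to (3), setting surface terms to zero adds $\delta_{\mu\nu}/8$ to the integral of $k_\mu k_\nu/k^6$. To the integral of $k_\mu k_\nu k_\rho k_\sigma/k^8$ it adds $5/144$ times the sum of the three products of deltas. These numbers follow from $\int_k\lambda^2/(k^2+\lambda^2)^3=1/2$ and $\int_k\lambda^4/(k^2+\lambda^2)^4=1/6$. The constrained rule first cancels $k^2$ against the denominator, so the integral of (A3) changes by

$$
\tfrac12v^2B_{00}+\tfrac5{36}\big[v^2p^2+2(v\cdot p)^2\big]B_{11}
=\tfrac5{36}(v^2\delta_{\mu\nu}+2v_\mu v_\nu)B_{\mu\nu}-\tfrac13v^2B_{00}.\tag{A4}
$$

The first term on the right is a local insertion in the bubble, but the second is not. To see this, divide all discontinuities in $p^2$ by that of the scalar bubble. The quotients are rational in $p^2$. At $p^2=0$, the quotients for $B_{00}$ and for the coefficient of $p_\mu$ in the vector bubble have simple poles, while that for $B_{11}$ has a double pole. Scalar numerators give polynomials.

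A local insertion can therefore reproduce the pole of $v^2B_{00}$ only through $(v\cdot q)^2$. This brings with it the double pole of $(v\cdot p)^2B_{11}$, which nothing cancels. Counterterms of the other subgraphs contribute only polynomials in $p$. So the constrained rule, applied in this order, differs from the BPHZ amplitude by a nonlocal term. The argument does not concern the procedures of [2, 6], which identify the divergent subgraphs beforehand.
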